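\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NE}{\operatorname{ne}}
\newcommand{\NW}{\operatorname{nw}}
\newcommand{\SE}{\operatorname{se}}
\newcommand{\SW}{\operatorname{sw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A finitely presented simple $p$-norm approximated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite finitely presented simple groups that are sofic, or approximated in the operator norm, were found only in 2026. We settle the corresponding existence problem for the Frobenius norm, and for all the unnormalized Schatten $p$-norms with $p>1$. We show that every group of polygon exchanges defined over a real quadratic field has almost-homomorphisms to $U(n)$ with defect $O(1/n)$ in the operator norm. This applies to the finitely presented simple amenable group recently constructed by OpenAI.
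\end{abstract}

\maketitle

\section{Introduction}

The theory of metric approximations asks how well the multiplication table of a group can be imitated by unitary matrices. The answer depends on the norm used to measure the error. For $T\in M_n(\C)$, the usual choices are:
\begin{enumerate}
\item The operator norm $\|T\|_\infty$.
\item The Schatten norms $\|T\|_p=(\tr (T^*T)^{p/2})^{1/p}$, $1\le p<\infty$, in which the trace is not normalized. These include the trace norm ($p=1$) and the Frobenius norm ($p=2$).
\item The normalized Hilbert--Schmidt norm $n^{-1/2}\|T\|_2$.
\end{enumerate}
The first two are related by
\begin{equation}\label{eq:norms}
\|T\|_\infty\le \|T\|_p\le n^{1/p}\|T\|_\infty .
\end{equation}

\begin{definition}\label{def:approx}
Let $1\le p\le\infty$. A countable group $\Gamma$ is $p$-norm approximated if there are maps $\phi_k:\Gamma\to U(n_k)$ such that:
\begin{enumerate}
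\item $\|\phi_k(gh)-\phi_k(g)\phi_k(h)\|_p\to0$ for all $g,h\in\Gamma$.
\item $\liminf_k\|\phi_k(g)-\id\|_p>0$ for all $g\ne1$.
\end{enumerate}
\end{definition}

Infinite finitely presented simple groups are a basic test for any notion of approximation. By Malcev's theorem, such a group has no non-trivial finite dimensional representation. To approximate it, one has to solve a fixed finite system of equations with arbitrary accuracy, away from its only exact solution. If finite generation is all that is required, there are examples: the simple groups of Matui \cite{Matui} are locally embeddable into finite groups by a theorem of Grigorchuk and Medynets \cite{GM}. But a finitely presented group with this local embedding property is residually finite.

The finitely presented case remained open until 2026. OpenAI \cite{OAI} constructed an infinite finitely presented simple \emph{amenable} group. That group is therefore sofic, approximated in the normalized Hilbert--Schmidt norm and, by the theorem of Tikuisis, White and Winter \cite{TWW}, approximated in the operator norm. Chaudkhari, Juschenko and Muliarchyk \cite{CJM} have also announced that Thompson's groups $T$ and $V$ are sofic.

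These results do not decide the problem for any finite $p$. A sofic approximation may have $o(n)$ errors, while even one error in a permutation model has $p$-norm bounded away from zero. An approximation in the operator norm helps only if its defect decays fast enough to absorb the factor $n^{1/p}$ in \eqref{eq:norms}. Indeed, most of what is known for finite $p$ is negative. Finitely presented groups that are not $p$-norm approximated were found by De Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT} for $p=2$, by Lubotzky and Oppenheim \cite{LO} for $1<p<\infty$, and by Bachner, Dogon and Lubotzky \cite{BDL} for $p=1$. In the positive direction, \cite[Section 2]{DGLT} gives a quotient of the Baumslag--Solitar group $BS(2,3)$ which is Frobenius approximated and not residually finite. To our knowledge, no infinite finitely presented simple group was known to be $p$-norm approximated for any finite $p$. We prove:

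\begin{theorem}\label{thm:main}
There is an infinite finitely presented simple group which is $p$-norm approximated for every $1<p\le\infty$. One sequence of maps works for all these values of $p$.
\end{theorem}

The group is the one from \cite{OAI}, and we rely on that preprint for the facts that it is finitely presented and simple. Its amenability plays no role. What we use is that its elements cut a region of the plane into polygons and rearrange them by translations, with all the data defined over $\Q(\sqrt5)$.

For a real quadratic field $K$, let $\PE(K)$ be the group of all compactly supported polygon exchanges of the plane defined over $K$ (see \S\ref{sec:pe}). The group $\PE(\Q(\sqrt5))$ also contains the topological full group of the Penrose tilings, in the description of Chornyi, Juschenko and Nekrashevych \cite{CJN}. Our main technical result, whose proof is self-contained, is the following.

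\begin{theorem}\label{thm:rate}
Let $K$ be a real quadratic field and let $F\subset\PE(K)$ be finite. There is a constant $C$ such that, for infinitely many $n$, there is a map $\phi:\PE(K)\to U(n)$ with
\begin{align*}
\|\phi(gh)-\phi(g)\phi(h)\|_\infty&\le C/n &&\text{for all } g,h\in F,\\
\|\phi(g)-\id\|_\infty&\ge\sqrt2 &&\text{for all } g\in F\setminus\{1\}.
\end{align*}
\end{theorem}

Theorem \ref{thm:main} follows quickly. Exhaust the countable group $\PE(K)$ by an increasing sequence of finite sets $F_k$, with corresponding constants $C_k$. Let $\phi_k$ be given by Theorem \ref{thm:rate} for $F_k$, in a dimension $n_k$ so large that $C_kn_k^{-1/k}\le1/k$. Fix $p>1$. Once $1/k\le 1-1/p$, inequality \eqref{eq:norms} gives
\[
\|\phi_k(gh)-\phi_k(g)\phi_k(h)\|_p\le C_kn_k^{1/p-1}\le 1/k\qquad(g,h\in F_k).
\]
It also gives $\|\phi_k(g)-\id\|_p\ge\sqrt2$ for $g\in F_k\setminus\{1\}$. So $\PE(K)$ and all its subgroups are $p$-norm approximated for $1<p\le\infty$. For $K=\Q(\sqrt5)$, one of these subgroups is infinite, finitely presented and simple (Theorem \ref{thm:OAI} below).

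The proof of Theorem \ref{thm:rate} has three steps. First, we view finitely many polygon exchanges as local rules on the orbits of a $\Z^2$-action, and cut the orbits into rectangles with sides comparable to a large number $R$. Since $K$ is quadratic, the number of kinds of rectangles is bounded independently of $R$. Second, we glue a bounded number of these rectangles into a closed surface. The horizontal and vertical shifts of this surface commute away from a bounded number of cone points. Third, we take a logarithm of the monodromy at each cone point and spread it evenly over the adjacent rectangles. The sheets that meet at a cone point carry identical patterns, so this does not disturb the local rules. The result is a pair of unitaries of size $n\asymp R^2$ whose commutator is $O(R^{-2})$.

Two of the ingredients have a history. Surfaces built from integer solutions of the matching equations of a tile set were studied by Chazottes, Gambaudo and Gautero \cite{CGG}, using the complex of Anderson and Putnam \cite{AP}. Spreading a fixed amount of curvature over a large area is the principle behind Voiculescu's almost commuting matrices \cite{Voi} and almost flat bundles \cite{CGM}. Our point is that the two can be combined, with the number of cone points bounded at all scales.

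The method stops exactly at the trace norm. For $p=1$, Theorem \ref{thm:rate} gives a bounded defect and no more, since spreading the curvature does not decrease its total amount. We do not know whether the group of Theorem \ref{thm:main} is $1$-norm approximated. Up to equivalence, this is the only symmetric norm that is left open (Remark \ref{rem:symmetric}).

In \S\ref{sec:prelim} we define the groups and collect some elementary lemmas. In \S\ref{sec:curv} we prove an approximation criterion for $\Z^2$-actions. In \S\ref{sec:proof} we check that the criterion applies to polygon exchanges.

\section{Preliminaries}\label{sec:prelim}

From now on $\|\cdot\|$ is the operator norm. For $v\in\R^2$ we write $|v|=\max(|v_1|,|v_2|)$, and $e_1,e_2$ is the standard basis.

\subsection{Polygon exchanges}\label{sec:pe}

Let $K\subset\R$ be a quadratic field. A \emph{$K$-line} is a line in $\R^2$ given by an equation with coefficients in $K$. Let $\Omega$ be the set of points that lie on no $K$-line. It has full Lebesgue measure, and it is invariant under the maps $x\mapsto ax+u$ with $a\in K^\times$ and $u\in K^2$. Working on $\Omega$ lets us ignore the boundaries of polygons.

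A \emph{$K$-polygon} is a bounded subset of $\Omega$ that is the intersection of $\Omega$ with a finite Boolean combination of half-planes bounded by $K$-lines. It is open in $\Omega$, so it has positive area unless it is empty.

\begin{definition}
$\PE(K)$ is the group of all bijections $g$ of $\Omega$ for which there are disjoint $K$-polygons $P_1,\dots,P_k$ and vectors $u_1,\dots,u_k\in K^2$ such that $g(x)=x+u_j$ on $P_j$, and $g(x)=x$ outside $\bigcup_jP_j$.
\end{definition}

Let $\tau=(1+\sqrt5)/2$ and let $\lambda$ be a power of $\tau$. Consider $m$ unit squares, cut into finitely many pieces along lines on which one of the forms $x$, $y$, $y-\lambda x$, $x-\lambda y$ takes a value in $\Z[\tau]$. Let $\mathcal F_m$ be the group of all rearrangements of such pieces, within and between the squares, by translations in $\Z[\tau]^2$. Boundaries are disregarded.

\begin{theorem}[{\cite[Theorem 1.1 and Sections 2--3]{OAI}}]\label{thm:OAI}
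For suitable $\lambda$ and $m$, the commutator subgroup of $\mathcal F_m$ is infinite, finitely presented, simple and amenable.
\end{theorem}

Placing the $m$ squares side by side in the plane embeds $\mathcal F_m$ in $\PE(\Q(\sqrt5))$.

The next lemma will allow us to work on a torus.

\begin{lemma}\label{lem:normalize}
Let $F\subset\PE(K)$ be finite. After conjugating $F$ by an automorphism of $\PE(K)$, we may assume that its elements are supported in $(0,1)^2$ and that all their translation vectors lie in $(\Z+\Z\alpha)^2$, for some $\alpha\in K\setminus\Q$.
\end{lemma}

\begin{proof}
Conjugating by a translation, assume that the supports lie in $(0,r)^2$ for some $r>0$. The coordinates of the translation vectors lie in a subgroup $\Z a_1+\Z a_2\subset K$ of rank two. For a suitable integer $j$, the number $a=|a_1+ja_2|$ exceeds $r$, and $a,a_2$ is again a basis of this subgroup. Conjugate by $x\mapsto x/a$ and put $\alpha=a_2/a$.
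\end{proof}

\subsection{Quadratic irrationals}

Denote the Galois conjugation of $K$ by $\xi\mapsto\xi'$.

\begin{lemma}\label{lem:count}
Let $\Lambda\subset K$ be a finitely generated additive subgroup. There is a constant $C_\Lambda$ such that, for any intervals $I,J\subset\R$ of lengths $|I|$ and $|J|$,
\[
\#\{\xi\in\Lambda:\xi\in I,\ \xi'\in J\}\le C_\Lambda|I||J|+1 .
\]
\end{lemma}

\begin{proof}
Choose an integer $d\ge1$ such that $d\Lambda$ consists of algebraic integers. Then $|\xi\xi'|\ge d^{-2}$ for all non-zero $\xi\in\Lambda$. Cut $I$ into $\lfloor d^2|I||J|\rfloor+1$ equal parts. If one part contained two of the elements being counted, their difference $\xi$ would satisfy $|\xi\xi'|<d^{-2}$. So we can take $C_\Lambda=d^2$.
\end{proof}

Let $\alpha\in K\setminus\Q$. By Liouville's inequality there is a rational number $c>0$ with
\begin{equation}\label{eq:liouville}
|q\alpha-r|\ge c/q\qquad\text{for all integers } q\ge1 \text{ and } r .
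\end{equation}

\begin{lemma}\label{lem:gaps}
Let $R>3/c$ be an integer and let $\delta=3/(cR)$. For every $x\in\R$, the set
\[
\{s\in\Z: x+s\alpha\in(0,\delta)+\Z\}
\]
is unbounded in both directions, and the gaps between its consecutive elements lie between $c^2R/3$ and $R$.
\end{lemma}

\begin{proof}
If $q$ is a gap, then $q\alpha$ is within $\delta$ of an integer. By \eqref{eq:liouville}, $q\ge c/\delta=c^2R/3$.

By Dirichlet's theorem there are coprime integers $q,r$ with $1\le q\le R$ and $|q\alpha-r|<1/R$. Then \eqref{eq:liouville} gives $q>cR$, so $\delta>3/q$. The points $x+sr/q$, $1\le s\le q$, are equally spaced modulo $1$. Hence one of them lies in $(1/q,\delta-1/q)+\Z$. The corresponding point $x+s\alpha$ differs from it by less than $1/R\le1/q$, so it lies in $(0,\delta)+\Z$. As $x$ is arbitrary, any $q$ consecutive integers contain an element of the set.
\end{proof}

\subsection{Positive solutions of linear systems}

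\begin{lemma}\label{lem:integer}
For every $k$ there is a number $N(k)$ with the following property. If a homogeneous linear system in at most $k$ unknowns, with coefficients in $\{-1,0,1\}$, has a solution in positive real numbers, then it has a solution in positive integers whose sum is at most $N(k)$.
\end{lemma}

\begin{proof}
The rational solutions are dense in the real ones, so there is a positive rational solution, and hence a positive integer solution. Once repeated equations are discarded, there are only finitely many systems of this kind.
\end{proof}

\section{Spreading the curvature}\label{sec:curv}

\subsection{Framework}

In this section $(T^v)_{v\in\Z^2}$ is a free, measure preserving action on a probability space $(X,\mu)$, and $\kappa$ is a measurable coloring of $X$ by finitely many colors.

A function $f$ on $X$ is \emph{$r$-local} if $f(x)$ is determined by the colors $\kappa(T^vx)$, $|v|\le r$. It is \emph{local} if it is $r$-local for some $r$. A local function takes finitely many values. A set is called ($r$-)local if its indicator function is.

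Let $[T,\kappa]$ be the set of bijections of $X$ of the form
\[
g(x)=T^{c_g(x)}x,\qquad c_g:X\to\Z^2\ \text{local}.
\]
By freeness, $c_g$ is determined by $g$, and
\begin{equation}\label{eq:cocycle}
c_{gh}(x)=c_g(hx)+c_h(x).
\end{equation}
Also, $c_{g^{-1}}(x)=-v$ if and only if $c_g(T^{-v}x)=v$. It follows that $[T,\kappa]$ is a group.

\begin{definition}
Let $R\ge1$ be an integer and let $L\ge1$. An $(R,L)$-grid is a measurable set $Z\subset X$ such that, for every $x\in X$,
\[
\{v\in\Z^2:T^vx\in Z\}=I_x\times J_x,
\]
where $I_x,J_x\subset\Z$ are unbounded in both directions and have all their gaps between $R/L$ and $R$. The label $\nu(z)$ of a point $z\in Z$ is the function
\[
v\longmapsto\big(\kappa(T^vz),\mathbf 1_Z(T^vz)\big),\qquad |v|\le2R .
\]
\end{definition}

The goal of this section is the following criterion.

\begin{theorem}\label{thm:criterion}
Assume that there are constants $L$ and $M$ such that, for infinitely many $R$, there is an $(R,L)$-grid whose points have at most $M$ different labels. Let $F\subset[T,\kappa]$ be finite. Then there is a constant $C$ such that, for infinitely many $n$, there is a map $\phi:[T,\kappa]\to U(n)$ with the following properties:
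\begin{enumerate}
\item $\|\phi(gh)-\phi(g)\phi(h)\|\le C/n$ for all $g,h\in F$.
\item $\|\phi(g)-\id\|\ge\sqrt2$ for every $g\in F$ for which there is a local set $E$ with $\mu(E)>0$ and $gE\cap E=\emptyset$.
\end{enumerate}
\end{theorem}

The main step is to construct a finite dimensional model of the action itself.

\begin{proposition}\label{prop:model}
Let $Z$ be an $(R,L)$-grid with at most $M$ labels, and let $N=N(M^4)$ be as in Lemma \ref{lem:integer}. There are a finite set $Y$ with $R^2/L^2\le|Y|\le NR^2$, points $x_y\in X$ for $y\in Y$, and unitaries $U,V$ on $\ell^2(Y)$ with the following properties. For a function $f:X\to\C$, let $\rho(f)$ be the diagonal operator with entries $f(x_y)$. Then:
\begin{enumerate}
\item $\|UV-VU\|\le\pi L^2/R^2$.
\item $U^*\rho(f)U=\rho(f\circ T^{e_1})$ and $V^*\rho(f)V=\rho(f\circ T^{e_2})$ for every $(R-1)$-local $f$.
\item Every $R$-local set of positive measure contains one of the points $x_y$.
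\end{enumerate}
\end{proposition}

We construct $Y$ in \S\ref{sec:surface}, and $U,V$ in \S\ref{sec:unitaries}.

\subsection{The surface}\label{sec:surface}

For $z\in Z$, let $w(z)$ and $h(z)$ be the least positive integers for which the points
\[
z^{\leftarrow}=T^{(-w(z),0)}z,\qquad z^{\downarrow}=T^{(0,-h(z))}z
\]
lie in $Z$. Both numbers lie between $R/L$ and $R$, and both are determined by $\nu(z)$. The product structure of the grid shows that
\begin{equation}\label{eq:sides}
h(z^\leftarrow)=h(z),\qquad w(z^\downarrow)=w(z),
\end{equation}
and that $z\mapsto z^\leftarrow$ and $z\mapsto z^\downarrow$ are commuting bijections of $Z$. They preserve $\mu$, because they are given piecewise by the maps $T^v$. Let $z^\swarrow=(z^\leftarrow)^\downarrow$.

The \emph{cell} of $z$ is the rectangle
\[
\{T^{(s-w(z),\,t-h(z))}z:\ 1\le s\le w(z),\ 1\le t\le h(z)\},
\]
which has $z$ as its north-east corner. The cells partition $X$, so $\mu(Z)>0$. The \emph{type} of $z$ is the quadruple of labels
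\[
(\NE,\NW,\SE,\SW)=\big(\nu(z),\nu(z^\leftarrow),\nu(z^\downarrow),\nu(z^\swarrow)\big).
\]
Its right, left, top and bottom \emph{sides} are the ordered pairs $(\NE,\SE)$, $(\NW,\SW)$, $(\NE,\NW)$ and $(\SE,\SW)$, respectively.

Let $m_\omega$ be the measure of the set of points of $Z$ of type $\omega$, and let $\mathcal T$ be the set of types with $m_\omega>0$. Then $1\le|\mathcal T|\le M^4$. The left side of $z$ is the right side of $z^\leftarrow$, and the bottom side of $z$ is the top side of $z^\downarrow$. Hence, for every pair of labels $e$,
\begin{equation}\label{eq:matching}
\sum_{\mathrm{left}(\omega)=e}m_\omega=\sum_{\mathrm{right}(\omega)=e}m_\omega,
\qquad
\sum_{\mathrm{bottom}(\omega)=e}m_\omega=\sum_{\mathrm{top}(\omega)=e}m_\omega,
\end{equation}
where the sums are over $\omega\in\mathcal T$.

By Lemma \ref{lem:integer}, the system \eqref{eq:matching} has a solution $(n_\omega)_{\omega\in\mathcal T}$ in positive integers with $\sum_\omega n_\omega\le N$. Let $Q$ be a set consisting of $n_\omega$ elements of type $\omega$ for each $\omega\in\mathcal T$, so that $1\le|Q|\le N$. Since $(n_\omega)$ satisfies \eqref{eq:matching}, there are permutations $A,B$ of $Q$ such that the left side of $Aq$ is the right side of $q$, and the bottom side of $Bq$ is the top side of $q$. Explicitly,
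\begin{equation}\label{eq:glue}
\begin{aligned}
\NW(Aq)&=\NE(q), &\qquad \SW(Aq)&=\SE(q),\\
\SE(Bq)&=\NE(q), &\qquad \SW(Bq)&=\NW(q).
\end{aligned}
\end{equation}

For each $q\in Q$ choose a point $z_q\in Z$ of the same type, and put $w(q)=w(z_q)$ and $h(q)=h(z_q)$. These numbers depend only on $\NE(q)$. By \eqref{eq:sides} and \eqref{eq:glue}, we have $h(Aq)=h(q)$ and $w(Bq)=w(q)$. Define
\[
Y=\{(q,s,t):q\in Q,\ 1\le s\le w(q),\ 1\le t\le h(q)\},
\]
\[
x_{(q,s,t)}=T^{(s-w(q),\,t-h(q))}z_q .
\]
Then $R^2/L^2\le|Y|\le NR^2$. The horizontal and vertical shifts are the permutations of $Y$ given by
\[
a(q,s,t)=\begin{cases}(q,s+1,t),& s<w(q),\\ (Aq,1,t),& s=w(q),\end{cases}
\qquad
b(q,s,t)=\begin{cases}(q,s,t+1),& t<h(q),\\ (Bq,s,1),& t=h(q).\end{cases}
\]

\begin{lemma}\label{lem:patterns}
Let $f$ be an $R$-local function and let $y=(q,s,t)\in Y$.
\begin{enumerate}
\item The value $f(x_y)$ depends only on $\NE(q)$, $s$ and $t$.
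\item $f(x_{ay})=f(T^{e_1}x_y)$ and $f(x_{by})=f(T^{e_2}x_y)$.
\item Every $R$-local set of positive measure contains $x_{y_0}$ for some $y_0\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation. If $z,\tilde z\in Z$ have the same label and $|u|\le R$, then $f(T^uz)=f(T^u\tilde z)$. This gives (1) at once.

For (2), if $s<w(q)$ then $x_{ay}=T^{e_1}x_y$. If $s=w(q)$, put $u=(1,t-h(q))$, so that $|u|\le R$. Then
\[
T^{e_1}x_y=T^uz_q,\qquad x_{ay}=T^u\big(z_{Aq}^{\leftarrow}\big).
\]
The label of $z_{Aq}^\leftarrow$ is $\NW(Aq)=\NE(q)$, which is the label of $z_q$, so the observation applies. The argument for $b$ is the same.

For (3), the cells of the points whose type is not in $\mathcal T$ cover a null set. So an $R$-local set $E$ of positive measure meets the cell of some $z$ whose type is in $\mathcal T$. Take $q_0\in Q$ of that type. By the observation, $E$ contains the point in the same position in the cell of $z_{q_0}$.
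\end{proof}

The shifts need not commute at the corners of the rectangles. The next lemma says that this failure only permutes rectangles that carry the same pattern.

\begin{lemma}\label{lem:cone}
The permutation $\sigma=(BA)^{-1}AB$ of $Q$ satisfies $\NE(\sigma q)=\NE(q)$. Moreover,
\[
(ba)^{-1}ab\,(q,s,t)=
\begin{cases}(\sigma q,s,t)&\text{if }(s,t)=(w(q),h(q)),\\ (q,s,t)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:glue}, for every $q\in Q$,
\[
\SW(ABq)=\SE(Bq)=\NE(q),\qquad \SW(BAq)=\NW(Aq)=\NE(q).
\]
Hence $\NE(\sigma q)=\SW(BA\sigma q)=\SW(ABq)=\NE(q)$. In particular, $q$ and $\sigma q$ have the same width $w$ and the same height $h$.

Both $ab$ and $ba$ send $(q,s,t)$ to $(q,s+1,t+1)$ if $s<w$ and $t<h$. Both send it to $(Aq,1,t+1)$ if $s=w$ and $t<h$, and to $(Bq,s+1,1)$ if $s<w$ and $t=h$. At the corner,
\[
ab(q,w,h)=(ABq,1,1)=(BA\sigma q,1,1)=ba(\sigma q,w,h).\qedhere
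\]
\end{proof}

\subsection{The unitaries}\label{sec:unitaries}

We regard $a$ and $b$ as permutation matrices on $\ell^2(Y)$. For a label $\nu$, let $Q_\nu=\{q\in Q:\NE(q)=\nu\}$. We only consider labels with $Q_\nu\ne\emptyset$. All elements of $Q_\nu$ have the same width $w=w_\nu$ and height $h=h_\nu$. Thus
\[
\ell^2(Y)=\bigoplus_\nu\ \bigoplus_{1\le s\le w_\nu}\ \bigoplus_{1\le t\le h_\nu}\mathcal H_{\nu,s,t},
\]
where the \emph{block} $\mathcal H_{\nu,s,t}\cong\ell^2(Q_\nu)$ is spanned by the points $(q,s,t)$ with $q\in Q_\nu$. By Lemma \ref{lem:cone}, $\sigma$ permutes $Q_\nu$. Choose a Hermitian operator $H_\nu$ on $\ell^2(Q_\nu)$ with
\[
e^{iH_\nu}=\sigma|_{\ell^2(Q_\nu)},\qquad\|H_\nu\|\le\pi .
\]
For $1\le s\le w$ and $1\le t\le h$, put
\[
\theta_\nu(s,t)=\frac{t-1}{wh},\qquad
\eta_\nu(s,t)=\begin{cases}-\dfrac{s-1}{w},& t=h,\\[2mm] 0,& t<h.\end{cases}
\]
Note that $\theta_\nu(s,1)=0$ and $\eta_\nu(1,t)=0$. We also set $\theta_\nu(s,h+1)=0$ and $\eta_\nu(w+1,t)=0$.

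Let $D_\theta$ and $D_\eta$ be the block diagonal unitaries that act on $\mathcal H_{\nu,s,t}$ by $e^{i\theta_\nu(s,t)H_\nu}$ and $e^{i\eta_\nu(s,t)H_\nu}$, respectively. Define
\[
U=aD_\theta,\qquad V=bD_\eta .
\]

\begin{lemma}\label{lem:curvature}
The operator $(VU)^{-1}UV$ is block diagonal, and it acts on $\mathcal H_{\nu,s,t}$ by
\[
\exp\Big(\frac{iH_\nu}{w_\nu h_\nu}\Big).
\]
\end{lemma}

\begin{proof}
Fix a block, and drop the index $\nu$. If $t<h$, then $b$ maps $\mathcal H_{s,t}$ to $\mathcal H_{s,t+1}$ by the identity of $\ell^2(Q_\nu)$. If $t=h$, then $b$ maps $\mathcal H_{s,t}$ into the span of the points with last coordinate $1$, on which $D_\theta$ is the identity. In both cases, $D_\theta b=b\,e^{i\theta(s,t+1)H}$ on $\mathcal H_{s,t}$. In the same way, $D_\eta a=a\,e^{i\eta(s+1,t)H}$ on $\mathcal H_{s,t}$. Therefore, on this block,
\[
UV=ab\,e^{i(\theta(s,t+1)+\eta(s,t))H},\qquad VU=ba\,e^{i(\eta(s+1,t)+\theta(s,t))H}.
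\]

By Lemma \ref{lem:cone}, $(ba)^{-1}ab$ preserves the block and acts on it by $e^{i\varepsilon H}$, where $\varepsilon=1$ if $(s,t)=(w,h)$ and $\varepsilon=0$ otherwise. So $(VU)^{-1}UV$ acts on it by $e^{i\gamma H}$, where
\[
\gamma=\big(\theta(s,t+1)-\theta(s,t)\big)+\big(\eta(s,t)-\eta(s+1,t)\big)+\varepsilon .
\]
The three terms of this sum are as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
t<h & \frac1{wh} & 0 & 0\\
t=h,\ s<w & \frac1{wh}-\frac1w & \frac1w & 0\\
t=h,\ s=w & \frac1{wh}-\frac1w & \frac1w-1 & 1
\end{array}
\]
In each case $\gamma=1/(wh)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Since $w_\nu h_\nu\ge R^2/L^2$, Lemma \ref{lem:curvature} gives
\[
\|UV-VU\|=\|(VU)^{-1}UV-\id\|\le\max_\nu\frac{\|H_\nu\|}{w_\nu h_\nu}\le\frac{\pi L^2}{R^2},
\]
which is (1).

Let $f$ be $(R-1)$-local. By Lemma \ref{lem:patterns}(2), $a^*\rho(f)a=\rho(f\circ T^{e_1})$. The function $f\circ T^{e_1}$ is $R$-local. By Lemma \ref{lem:patterns}(1), $\rho(f\circ T^{e_1})$ is therefore a scalar on each block, so it commutes with $D_\theta$. This proves (2) for $U$, and the proof for $V$ is the same. Finally, (3) is Lemma \ref{lem:patterns}(3).
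\end{proof}

\subsection{From the action to the group}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Apply Proposition \ref{prop:model} with a large $R$, and let $n=|Y|$. Write $\rho(P)$ for the projection $\rho(\mathbf 1_P)$, and put $W_v=U^{v_1}V^{v_2}$ for $v\in\Z^2$. For a fixed local set $P$ and a fixed $v$, repeated use of Proposition \ref{prop:model}(2) gives
\begin{equation}\label{eq:covariance}
W_v\,\rho(P)\,W_v^*=\rho(T^vP),
\end{equation}
provided that $R$ is large enough. We will need \eqref{eq:covariance} for finitely many pairs $(P,v)$, which do not depend on $R$. So we may assume that it holds for all of them.

For $g\in F\cup F^2$, let $P_{g,v}=\{x:c_g(x)=v\}$. These sets are local, and only finitely many of them are non-empty. Define
\[
\phi(g)=\sum_vW_v\,\rho(P_{g,v}),
\]
and let $\phi(g)=\id$ for all other $g$. The summands are partial isometries, with initial projections $\rho(P_{g,v})$ and final projections $\rho(T^vP_{g,v})$. The sets $P_{g,v}$ partition $X$. So do the sets $T^vP_{g,v}$, because $g$ is a bijection. Hence $\phi(g)$ is unitary.

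Let $g,h\in F$, and put $P_{u,v}=T^{-v}P_{g,u}\cap P_{h,v}$. These sets partition $X$, and by \eqref{eq:cocycle} we have $c_{gh}=u+v$ on $P_{u,v}$. Using \eqref{eq:covariance}, we get
\[
\phi(g)\phi(h)-\phi(gh)=\sum_{u,v}\big(W_uW_v-W_{u+v}\big)\rho(P_{u,v}).
\]
Moving the letters past each other one at a time gives
\[
\|W_uW_v-W_{u+v}\|=\|V^{u_2}U^{v_1}-U^{v_1}V^{u_2}\|\le|u_2||v_1|\,\|UV-VU\| .
\]
So there is a constant $C_F$, depending only on $F$, such that
\[
\|\phi(g)\phi(h)-\phi(gh)\|\le C_F\,\frac{\pi L^2}{R^2}\le\frac{\pi C_FL^2N}{n}.
\]
This proves (1). Since $n\ge R^2/L^2$, infinitely many values of $n$ occur.

For each $g\in F$ as in (2), fix a corresponding set $E$. For large $R$, Proposition \ref{prop:model}(3) gives $\rho(E)\ne0$, and \eqref{eq:covariance} gives
\[
\rho(E)\phi(g)\rho(E)=\sum_v\rho\big(E\cap T^v(P_{g,v}\cap E)\big)W_v=0,
\]
because $T^v(P_{g,v}\cap E)\subset gE$. So $\phi(g)$ maps any unit vector in the range of $\rho(E)$ to an orthogonal unit vector. Hence $\|\phi(g)-\id\|\ge\sqrt2$.
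\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:proof}

Let $F\subset\PE(K)$ be finite, and normalize it as in Lemma \ref{lem:normalize}. Let $X=\Omega/\Z^2$, identified with $\Omega\cap(0,1)^2$ and equipped with Lebesgue measure. Define
\[
T^vx=x+\alpha v \pmod{\Z^2}.
\]
This action preserves the measure, and it is free because $\alpha$ is irrational. Every $g\in F$ has the form $g(x)=T^{c_g(x)}x$ on $X$, where $c_g$ is constant on the pieces of a finite partition into $K$-polygons.

Each $g\in F\setminus\{1\}$ is a non-zero translation on some non-empty $K$-polygon. Intersecting this polygon with a small square, we get a non-empty $K$-polygon $E_g$ with $gE_g\cap E_g=\emptyset$. Choose a finite coloring $\kappa$ of $X$, whose color classes are $K$-polygons, such that all the functions $c_g$ and $\mathbf 1_{E_g}$ are $0$-local. The group generated by $F$ is then a subgroup of $[T,\kappa]$. By Theorem \ref{thm:criterion}, it only remains to prove the following.

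\begin{proposition}\label{prop:grids}
There are constants $L$ and $M$ such that, for every large $R$, there is an $(R,L)$-grid in $X$ with at most $M$ labels.
\end{proposition}

\begin{proof}
Let $c$ be as in \eqref{eq:liouville}, let $R>3/c$, and put
\[
\delta=\frac3{cR},\qquad Z=\Omega\cap(0,\delta)^2 .
\]
The condition $T^vx\in Z$ is the conjunction of a condition on $v_1$ and a condition on $v_2$. By Lemma \ref{lem:gaps}, $Z$ is an $(R,L)$-grid with $L=3/c^2$. We have to bound the number of labels. All the constants below are independent of $R$.

Choose finitely many $K$-lines that include the sides of the unit square and the lines used to define the color classes. Add to them the lines $x_1=\delta$ and $x_2=\delta$. Write the resulting lines as
\[
\ell_j(x)=\beta_j,\qquad 1\le j\le k,
\]
where the $\ell_j$ are non-zero linear forms with coefficients in $K$. The number $k$ and the forms $\ell_j$ do not depend on $R$, although two of the levels $\beta_j$ do. Let $\Delta$ be the part of the union of these lines that lies in $[0,1]^2$. View $\kappa$ and $\mathbf 1_Z$ as $\Z^2$-periodic functions on $\Omega$. Each of them takes the same value at any two points of $\Omega$ that are joined by a segment missing $\Delta+\Z^2$.

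Call a point $z\in(0,\delta)^2$ \emph{singular} if $z+\alpha v\in\Delta+\Z^2$ for some $v\in\Z^2$ with $|v|\le2R$. By the last remark, two points of $Z$ have the same label if the segment between them contains no singular point. We claim that the singular points lie on a bounded number of lines.

Let $z$ be singular. Then $z+u\in\Delta$ for some $u=\alpha v-m$, where $m,v\in\Z^2$ and $|v|\le2R$. Both $z$ and $z+u$ lie in the unit square, so $|u|\le1$. The Galois conjugate of $u$ is $u'=u+(\alpha'-\alpha)v$, and therefore
\[
|u'|\le1+2R\,|\alpha'-\alpha| .
\]
For some $j$, the point $z$ lies on the line
\begin{equation}\label{eq:line}
\ell_j(z)=\beta_j-\xi,\qquad\text{where }\xi=\ell_j(u).
\end{equation}
The number $\xi$ satisfies three constraints, for a suitable constant $C_1$:
\begin{enumerate}
\item It belongs to the finitely generated group $\Lambda_j=\ell_j\big((\Z+\Z\alpha)^2\big)\subset K$.
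\item It lies in the interval $\beta_j-\ell_j\big([0,\delta]^2\big)$, whose length is at most $C_1\delta$.
\item Its conjugate satisfies $|\xi'|\le C_1R$, by the bound on $|u'|$.
\end{enumerate}
By Lemma \ref{lem:count}, the number of possible values of $\xi$ is at most
\[
2C_{\Lambda_j}C_1^2\,\delta R+1=6C_{\Lambda_j}C_1^2/c+1,
\]
which does not depend on $R$. Summing over $j$, we find that the lines \eqref{eq:line} number at most some constant $k_0$. This proves the claim.

These lines are $K$-lines, so they miss $Z$. They cut the square $(0,\delta)^2$ into at most $2^{k_0}$ open convex regions, none of which contains a singular point. Points of $Z$ in the same region have the same label, so we can take $M=2^{k_0}$.
\end{proof}

This completes the proof of Theorem \ref{thm:rate}, and with it the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:symmetric}
Let $\Phi$ be a norm on the finitely supported real sequences that is invariant under permutations and sign changes, with $\Phi(1,0,0,\dots)=1$. Applied to singular values, it defines a norm $\|\cdot\|_\Phi$ on matrices of all sizes. If $\Phi_n$ is the value of $\Phi$ on a sequence of $n$ ones, then $\|T\|\le\|T\|_\Phi\le\Phi_n\|T\|$ for $T\in M_n(\C)$. Averaging over permutations shows that $\Phi(x)\ge(\Phi_n/n)\|x\|_1$ whenever $x$ has at most $n$ non-zero entries. So either $\|\cdot\|_\Phi$ is equivalent to the trace norm, or $\Phi_n/n\to0$. In the second case, Theorem \ref{thm:rate} shows that the group of Theorem \ref{thm:main} is approximated with respect to $\|\cdot\|_\Phi$.
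\end{remark}

\end{document}
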